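\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}
\title{Clonal interference on epistatic fitness landscapes:\\ Glauber dynamics and the Boltzmann law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Wright--Fisher population of $N$ asexual individuals in which many beneficial and deleterious mutations compete at once. The fitness landscape is arbitrary, except that mutational effects are bounded and one mutation changes their distribution only slightly. We prove that the ancestral line of the population behaves like a Markov chain in which a mutation of effect $z$ is accelerated by the factor $e^{Tz}$. The number $T$ solves an explicit equation involving $\log N$, the mutation rate, and the current distribution of fitness effects. For landscapes on $\{0,1\}^n$ with bounded interactions, such as NK models and sparse spin glasses, the whole population can be coupled with a Glauber dynamics at a self-consistent temperature. Gibbs measures at that temperature are equilibria, and the population converges to one when the mutation rate is high enough. Thus the Boltzmann law of population genetics, classically derived for rare mutations, holds under strong clonal interference with $T$ in place of the population size.
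\end{abstract}

\section{Introduction}

We consider a population of $N$ asexual individuals on a general fitness landscape. Let $\Sigma$ be a countable set of genotypes, let $F:\Sigma\to\R$ be the logarithm of fitness, which we call simply the fitness, and let $p$ be a Markov kernel on $\Sigma$ with $p(x,x)=0$. Generations are discrete, and the individuals of generation $0$ are called founders. Each individual of generation $t+1$ independently picks a parent in generation $t$, a parent of genotype $x$ having weight $e^{F(x)}$. It starts with the genotype of its parent and mutates at rate $U$ during the time interval $(t,t+1]$. A mutation changes $x$ to $y$ with probability $p(x,y)$. The genotype reached at time $t+1$ is the genotype of the individual. All of $\Sigma$, $F$, $p$, and $U$ may depend on $N$.

Concatenating the mutation histories of the ancestors of an individual in generation $t$ gives a path $\gamma:[0,t]\to\Sigma$, the \emph{ancestral line} of the individual. Its jumps are the substitutions that an observer would record. If the effect of a mutation depends on the genotype in which it occurs, a phenomenon called epistasis, then the course of evolution cannot be summarized by a speed. One needs to know which mutations are substituted, where the population goes, and where it settles. Our goal is to answer these questions by identifying the law of $\gamma$.

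\subsection{Previous work}

Two limits are classical. If mutations are so rare that they fix one at a time, the population performs a Markov chain on $\Sigma$. For symmetric $p$, its stationary law is approximately the Boltzmann distribution proportional to $e^{2NF}$; see Iwasa \cite{iwasa}, Berg, Willmann, and L\"assig \cite{bwl}, and Sella and Hirsh \cite{sh}. If instead $N\to\infty$ on a fixed landscape, the dynamics are deterministic, and ancestral lines are described by a linear eigenvalue problem \cite{hrwb}; see also \cite{dalcengio}.

Large populations with long genomes are in neither situation. Many mutations compete, yet the fittest class always contains few individuals. The theory of this regime, known as clonal interference, describes the fitness distribution as a traveling wave \cite{tlk,df,rbw,good12,fisher}. Schweinsberg \cite{s1,s2} proved the predictions of Desai and Fisher \cite{df} for the speed and shape of the wave, and determined the genealogy, when all mutations have the same beneficial effect and the mutation rate is small. He pointed to the single effect size as a limitation and left faster mutation rates open. Other rigorous results include \cite{yec,dm,kelly,rs}, and \cite{pit} treats random effects when boundedly many mutations compete. Closest to our methods is the work of Desmarais, Schertzer, and Talyig\'as \cite{dst}, who obtained a deterministic limit for the logarithmic fitness profile in a model with discrete generations and Gibbs selection; see also \cite{mpst}. In all of these works, the effect of a mutation is independent of its genetic background.

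The form of our answer has been anticipated heuristically. Good and Desai \cite{gd14} and Melissa, Good, Fisher, and Desai \cite{mgfd} found, for a fixed distribution of effects and in suitable regimes, that a mutation of effect $z$ fixes with probability about $e^{T_cz}/N$, where $T_c$ is the coalescence time. Goyal et al.\ \cite{goyal} and Rice, Good, and Desai \cite{rgd} studied the balance between beneficial and deleterious substitutions, and Good and Desai \cite{gd15} considered distributions of effects that change as the population adapts. A recent survey \cite{sbkd} notes that few studies address clonal interference on large rugged landscapes. We are not aware of an earlier rigorous description of the trajectory or the equilibrium of such a population.

\subsection{Assumptions on the parameters}

Write $L=\log N$ and $\eps_N=\exp(-L^{0.9})$. Let $\rho_x$ be the law of $F(y)-F(x)$ when $y$ has law $p(x,\cdot)$. This is the distribution of fitness effects at $x$. Let $W$ be the Wasserstein-1 distance on $\R$. Fix constants $A,B\geq 1$. We use the following assumptions.

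\medskip
\noindent{\bf A1}: $0<U\leq BL$.

\smallskip
\noindent{\bf A2}: $|F(y)-F(x)|\leq B$ whenever $p(x,y)>0$.

\smallskip
\noindent{\bf A3}: $W(\rho_x,\rho_y)\leq\eps_N$ whenever $p(x,y)>0$.

\smallskip
\noindent{\bf A4}: $W(\rho_x,\rho_y)\leq\eps_N^{3/4}$ for any two founders $x$ and $y$.

\medskip
\noindent Assumption A4 holds if the founders are identical. Define
\begin{equation}\label{defs}
\begin{gathered}
\Lambda_x(\theta)=U\int(e^{\theta z}-1)\,\rho_x(dz),\qquad \psi(\theta)=\sum_{j=0}^\infty(\theta-j)_+,\\
H_x(r)=\int_0^r\psi(\theta)\Lambda_x''(\theta)\,d\theta .
\end{gathered}
\end{equation}
Let $T(x)$ be the solution of
\begin{equation}\label{Tdef}
H_x(T(x))=\log N,
\end{equation}
with $T(x)=\infty$ if there is none. We will follow the population while it remains in the set
$$\G=\big\{x:\ T(x)\leq L^{0.01}\ \mbox{ and }\ \Lambda_x''(T(x))\geq L^{0.96}\big\}.$$
Lemma \ref{Glem} shows that for fixed $T_+$ and $a>0$ and large $N$, each of the following conditions implies $x\in\G$:
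\begin{equation}\label{suff}
\mbox{(i) } T(x)\leq T_+;\qquad\mbox{(ii) } \rho_x([a,B])\geq a\ \mbox{ and }\ U\geq\exp(-L^{0.009}).
\end{equation}
In particular, if $U$ is fixed, we can follow the population as long as a positive fraction of the available mutations have a benefit bounded away from zero.

\subsection{Main results}

The \emph{substitution chain} is the continuous-time Markov chain that jumps from $x$ to $y$ at rate
\begin{equation}\label{rates}
U\,p(x,y)\,e^{T(x)(F(y)-F(x))}
\end{equation}
and is stopped when it leaves $\G$. Let $Q_x$ be its law when started from $x$. For a path $\gamma$, let $\sigma$ be its exit time from $\G$, and let $\gamma^*$ be the path stopped at $\sigma$. Our first theorem says that the ancestral lines do nothing that would be a large deviation for the substitution chain.

\begin{Theo}\label{main}
Assume A1--A4, and let $t=t_N$ be an integer with $L\leq t\leq N^A$. Let ${\cal B}={\cal B}_N$ be a measurable set of paths on $[0,t]$ such that
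$$Q_x({\cal B})\leq\exp(-tL^{0.8})\quad\mbox{for every founder }x.$$
Then the probability that $\gamma^*\in{\cal B}$ for some individual of generation $t$ tends to zero as $N\to\infty$.
\end{Theo}

While in $\G$, the substitution chain jumps at rate at least $L^{0.96}/B^2$. The threshold in Theorem \ref{main} is therefore $e^{-o(1)}$ per substitution. A first consequence is a law of large numbers for any class of substitutions.

\begin{Cor}\label{subs}
Assume A1--A4, let $L\leq t\leq N^A$, and let $\phi=\phi_N:\Sigma^2\to[-1,1]$. With probability tending to one, every ancestral line of generation $t$ satisfies
$$\bigg|\sum_{\substack{\textup{jumps }x\to y\\ \textup{of }\gamma^*}}\phi(x,y)-\int_0^{t\wedge\sigma}\Phi(\gamma(u))\,du\bigg|\leq tL^{0.92},$$
where $\Phi(x)=U\sum_yp(x,y)e^{T(x)(F(y)-F(x))}\phi(x,y)$.
\end{Cor}

Choosing $\phi(x,y)=(F(y)-F(x))/B$ for $p(x,y)>0$ shows that the rate of adaptation at $x$ is $\Lambda_x'(T(x))$, up to an error of $BL^{0.92}$ per generation.

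We next specialize to genomes with $n$ sites. For $x\in\{0,1\}^n$, let $x^i$ be $x$ with site $i$ flipped, and let $\Delta_i(x)=F(x^i)-F(x)$. Write $d$ for the Hamming distance.

\medskip
\noindent{\bf A5}: $\Sigma=\{0,1\}^n$ and $p(x,x^i)=1/n$, where $\eps_N^{-2}\leq n\leq N^A$. There are fixed constants $s\in(0,B]$ and $K$ such that, for all $j$,
$$\max_x|\Delta_j(x)|\leq s,\qquad\sum_{i\neq j}\max_x|\Delta_i(x^j)-\Delta_i(x)|\leq Ks.$$

\noindent Assumption A5 implies A2 and A3 for large $N$. It allows $n$ to be any fixed power of $N$. It holds for NK landscapes \cite{kw} with bounded contributions and bounded degrees, for ferromagnets and spin glasses with bounded couplings on graphs of bounded degree, and for $F(x)=n\varphi(m(x))$, where $\varphi$ is smooth and $m(x)$ is a vector of finitely many bounded additive traits, each averaged over the $n$ sites.

Given a constant $T_+$, put $\bar T=T\wedge T_+$, and let $(\xi_\tau,\tau\geq0)$ be the chain in which site $i$ flips at rate
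\begin{equation}\label{glauber}
c_i(x)=\exp\big(\bar T(x)\Delta_i(x)\big).
\end{equation}
If $\bar T$ were a constant $\theta$, this would be a Glauber dynamics reversible for the Gibbs measure
$$\pi_\theta(x)\propto e^{2\theta F(x)}.$$
We say that generation $t$ is \emph{close to} a law $\nu$ on $\Sigma$ if it can be coupled with a genotype $\xi$ of law $\nu$ so that $n^{-1}\max_yd(y,\xi)\to0$ in probability, the maximum being over the genotypes in generation $t$.

\begin{Theo}\label{cube}
Assume A1 and A5. Suppose that all founders have genotype $x_0$, and let $\xi_0=x_0$. Fix $\tau>0$, and suppose that
\begin{equation}\label{warm}
\limsup_{N\to\infty}\ \sup_{\tau'\leq\tau}\E[\bar T(\xi_{\tau'})]<T_+.
\end{equation}
Then generation $\lfloor\tau n/U\rfloor$ is close to the law of $\xi_\tau$.
\end{Theo}

Condition (\ref{warm}) concerns only the Glauber dynamics, and says that its temperature stays away from zero. It forces $U$ to be of order $\log N$. This is the range in which the temperature is comparable to the effect of a mutation. Our last theorem describes the equilibria.

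\begin{Theo}\label{boltz}
Assume A1 and A5, and suppose that the founders are identical.
\begin{enumerate}
\item Let $\theta_N>0$ be a bounded sequence such that $T(x)-\theta_N\to0$ in probability when $x$ has law $\pi_{\theta_N}$. If the genotype of the founders has law $\pi_{\theta_N}$, then for each fixed $\tau>0$, generation $\lfloor\tau n/U\rfloor$ is close to $\pi_{\theta_N}$.

\item For each $a>0$ there is a constant $u_0=u_0(a,K)$ with the following property. Suppose that $n^{-1}\sum_i\Delta_i(x)^2\geq as^2$ for all $x$, and that $U\geq u_0sL$. Then the equation
\begin{equation}\label{selfcons}
\theta_N=\sum_x\pi_{\theta_N}(x)T(x)
\end{equation}
has a solution. For any genotype of the founders, and any $t\leq N^A$ with $tU/n\to\infty$, generation $t$ is close to $\pi_{\theta_N}$.
\end{enumerate}
\end{Theo}

Part 1 holds at every temperature. Part 2 applies, for example, to spin glasses with couplings $\pm s/6$ on any $3$-regular graph. Comparing $\pi_{\theta_N}$ with the classical law $e^{2NF}$, we see that the effective population size is the bounded number $\theta_N$. Under $\pi_\theta$, mutations of effect $-z$ are on average $e^{2\theta z}$ times as common as mutations of effect $z$. This is the form of the stable distribution of effects proposed in \cite{rgd}, now obtained in the presence of epistasis.

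\subsection{Notation}

All estimates are asserted for sufficiently large $N$. The positive constants $c$ and $C$ may change from line to line, and until section \ref{cubesec} they depend only on $A$ and $B$. We have not optimized the exponents. The following symbols are used throughout the proofs.

\medskip
\begin{tabular}{ll}
$\omega$, $J$ & $L^{0.01}$ and $\lfloor L^{0.03}\rfloor$\\
$X_t$ & largest fitness in generation $t$\\
$P_t(\theta)$ & $\log\sum e^{\theta F(y)}$, summed over the individuals of generation $t$\\
$q_t$ & $L+X_t-P_t(1)$, which lies in $[0,L]$\\
$h_x(\theta)$ & $\theta\Lambda_x'(\theta)-\Lambda_x(\theta)=\int_0^\theta u\Lambda_x''(u)\,du$\\
${\cal F}_t$ & history of the population up to generation $t$
\end{tabular}

\medskip
\noindent Note that a fittest individual of generation $t$ has $e^{q_t}$ children on average.

\section{Heuristics}

\subsection{The equation for $T$}

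Suppose first that $\rho_x=\rho$ for all $x$. In an infinite population, a mutation of effect $z$ that has passed through $j$ rounds of selection is overrepresented by the factor $e^{jz}$. The mutations of age $j$ in a typical individual therefore form a Poisson process with intensity $Ue^{jz}\rho(dz)$. In a finite population this amplification must stop at some age $T$, because the individuals that would continue it do not exist. The future population descends from the fittest individuals, whose mutations of all ages already have intensity $Ue^{Tz}\rho(dz)$. The relative entropy between the two Poisson processes is
$$\int_j^T(\theta-j)\Lambda''(\theta)\,d\theta.$$
Summing over $j<T$, we find that such individuals have frequency $e^{-H(T)}$. Setting this frequency equal to $1/N$ gives (\ref{Tdef}).

As a check, suppose that all effects equal $s$ and that $U$ and $s$ are fixed. Then $T\sim s^{-1}\log L$ and $\Lambda'(T)\sim2s^2L/(\log L)^2$, in agreement with \cite{rbw}. If instead $1\ll T\ll1/s$, then $T\approx(6L/Us^2)^{1/3}$, which gives the $(\log N)^{1/3}$ law of \cite{tlk}.

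\subsection{From the wave to the ancestral line}

A fittest individual has about $e^{h(T)}$ children, and the largest fitness gains $\Lambda'(T)$ per generation. Let $\Pi$ be the law of the mutation process without selection. A path along which the fitness gains $\Lambda'(T)$ per generation is less likely under $\Pi$ than under $Q$ by the factor $e^{T\Lambda'(T)-\Lambda(T)}=e^{h(T)}$ per generation. The two factors cancel. Hence the expected number of ancestral lines in a set ${\cal B}$ is roughly $Q({\cal B})$.

This cancellation is exact only for a wave in its steady state, so we must show that the wave forgets its initial condition. Epistasis causes a second difficulty. Families in distant parts of the landscape could coexist, each with its own distribution of effects, and then no single $T$ would describe the population. We rule this out by showing that the population often descends from one recent individual.

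\subsection{Meaning of the assumptions}

Assumption A3 restricts only the distribution of effects. The effects of particular mutations may change in size and sign. What it excludes is a single mutation that changes the whole distribution, since selection could then act on the ability to adapt. Assumption A2 excludes landscapes with unbounded effects, such as the Sherrington--Kirkpatrick model. The value $T(x)=\infty$ corresponds to a fitness peak at which Muller's ratchet stops.

The definition of $\G$ requires $U\geq\exp(-CL^{0.01})$. Our mutation rates thus lie in the fast range left open in \cite{s1}, although our model has discrete generations and we do not recover the results of that paper. We also do not prove convergence to equilibrium at low temperature, or treat times longer than a power of $N$.

\section{Structure of the proofs}

A birth in generation $t+1$ is \emph{ordinary} if the parent has fitness at least $X_t-C_0L$ and the child acquires at most $C_0L$ mutations. By A1, we can fix $C_0$ so that, given ${\cal F}_t$, each of these conditions fails with probability at most $N^{-A-3}$. If all births in generation $t+1$ are ordinary, then all fitnesses in that generation are within $CL$ of $X_t$.

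The \emph{spread} of a generation is the maximum of $W(\rho_x,\rho_y)$ over its pairs of genotypes. A generation is \emph{regular} if it contains a genotype in $\G$ and has spread at most $\eps_N^{1/2}$. The first two propositions assume A1--A3, and hold uniformly over regular initial populations.

\begin{Prop}\label{wave}
Suppose that generation $0$ is regular and contains $x\in\G$. With probability at least $1-\exp(-L^{1/4})$, for all $J\leq t\leq L$ we have
$$|q_t-h_x(T(x))|\leq CL^{3/4},\qquad|X_{t+1}-X_t-\Lambda_x'(T(x))|\leq CL^{3/4}.$$
\end{Prop}

\begin{Prop}\label{collapse}
Suppose that generation $0$ is regular. With probability at least $\frac14\exp(-L^{0.82})$, generation $2J+2$ descends from a single founder.
\end{Prop}

We prove these in sections \ref{wavesec} and \ref{collsec}. The second one shows that regularity is maintained. Let $\zeta$ be the first generation that contains no genotype in $\G$, and let $w=\lceil\exp(L^{0.83})\rceil$.

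\begin{Prop}\label{reg}
Assume A1--A4. With probability tending to one, the following hold for all $t\leq N^A$.
\begin{enumerate}
\item All births in generation $t$ are ordinary, and if $t<\zeta$, then generation $t$ is regular.
\item If $w\leq t\leq\zeta$, then generation $t$ has a single ancestor in generation $t-w$ and has spread at most $\eps_N^{3/4}$.
\end{enumerate}
\end{Prop}

\begin{proof}
A union bound shows that all births are ordinary with probability tending to one. Divide time into blocks of $2J+2$ generations, and say that a block collapses if its last generation has a single ancestor in its first. An interval $[t-w,t]$ contains at least $w/(2J+2)-2$ blocks. By Proposition \ref{collapse} and the Markov property, the probability that all of them start from a regular generation and none collapses is at most $N^{-A-1}$. We may therefore assume that this happens for no $t\leq N^A$.

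We now use induction. Suppose $t\leq\zeta$ and the generations before $t$ are regular. If $t<w$, then A3 and A4 bound the spread of generation $t$ by $\eps_N^{3/4}+2wC_0L\eps_N\leq\eps_N^{1/2}$. If $t\geq w$, then some block in $[t-w,t]$ collapses, so there is a single ancestor, and the spread is at most $2wC_0L\eps_N\leq\eps_N^{3/4}$. In both cases, generation $t$ is regular if $t<\zeta$.
\end{proof}

\section{Estimates for one individual}

In this section and the next two, we fix $x\in\G$ and write $T,\Lambda,H,h$ for $T(x),\Lambda_x,H_x,h_x$. We put $v=\Lambda'(T)$ and $V=\Lambda''(T)$. A genotype $y$ is \emph{nearby} if $W(\rho_x,\rho_y)\leq\eps_N^{1/3}$. If generation $0$ is regular and contains $x$, then by A3 all genotypes in the next $L+1$ generations are nearby, provided the births are ordinary. We will use that, for $\theta\geq0$,
\begin{equation}\label{psi}
\max\{\theta,\theta^2/2\}\leq\psi(\theta)\leq\theta(\theta+1),\qquad\psi(\theta)-\psi(\theta-1)=\theta.
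\end{equation}

\begin{Lemma}\label{Glem}
The following hold.
\begin{enumerate}
\item We have $c\leq T\leq\omega$ and $L^{0.96}\leq V\leq CL$. Also $e^{-B\omega}\leq\Lambda''\leq CL$ on $[0,T+3]$, and $cV\leq\Lambda''\leq CV$ on $[T-3,T+3]$. Moreover, $|v|\leq C\omega L$ and $|\Lambda(T)|\leq C\omega^2L$.
\item If $y$ is nearby, then $|T(y)-T|\leq\exp(-L^{0.8})$, and $|\Lambda_y-\Lambda|\leq\exp(-L^{0.8})$ on $[0,T+3]$.
\item Each condition in (\ref{suff}) implies membership in $\G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By A1 and A2, we have $|\Lambda'''|\leq B\Lambda''$ and $\Lambda''(0)\leq B^3L$. Thus $L=H(T)\leq T^2(T+1)e^{BT}B^3L$, which gives $T\geq c$. Restricting the integral defining $H(T)$ to a short interval ending at $T$ gives $V\leq CL$. The rest of part 1 follows from $|\Lambda'''|\leq B\Lambda''$, the convexity of $\Lambda''$, and integration.

For $0\leq\theta\leq T+3$, the functions $e^{\theta z}$ and $z^2e^{\theta z}$ have Lipschitz constant at most $e^{C\omega}$ on $[-B,B]$. Hence $|\Lambda_y-\Lambda|$ and $|H_y-H|$ are at most $e^{C\omega}W(\rho_x,\rho_y)$ on $[0,T+3]$. Since $H'\geq cV\geq1$ near $T$, part 2 follows.

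For part 3, consider any genotype $y$. Under (i), $L=H_y(T(y))$ is at most a constant times $\Lambda_y''(T(y))$. Under (ii), $H_y(\omega)\geq Ua^3e^{a(\omega-1)}\geq L$, so $T(y)\leq\omega$. On $[0,T(y)]$ we then have
$$\Lambda_y''\leq UB^2+\Lambda_y''(T(y))\leq(1+B^2a^{-3})\Lambda_y''(T(y)).$$
Therefore $L\leq2\omega^3(1+B^2a^{-3})\Lambda_y''(T(y))$, which suffices.
\end{proof}

\begin{Lemma}\label{mut}
Let $Z$ be the change in fitness during one unit of time of the mutation process, started from a nearby genotype $y$. Then
\begin{equation}\label{mgf}
|\log\E[e^{\theta Z}]-\Lambda(\theta)|\leq2\exp(-L^{0.8}),\qquad0\leq\theta\leq T+3,
\end{equation}
and
\begin{equation}\label{cramer}
\Prob(|Z-\Lambda'(\theta)|\leq L^{2/3})\geq\exp(-h(\theta)-L^{0.68}),\qquad T/2\leq\theta\leq T+2.
\end{equation}
\end{Lemma}

\begin{proof}
Multiply the rate of each mutation of effect $z$ by $e^{\theta z}$, and write $\E^\theta$ for the resulting expectation. The change of measure formula for jump processes gives
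$$\E[e^{\theta Z}]=\E^\theta\Big[\exp\Big(\int_0^1\Lambda_{\gamma(u)}(\theta)\,du\Big)\Big].$$
If the path has $m$ jumps, then by A3 the integrand differs from $\Lambda_y(\theta)$ by at most $me^{C\omega}\eps_N$. Under $\E^\theta$, the number $m$ is dominated by a Poisson variable of mean $e^{C\omega}$. Together with Lemma \ref{Glem}, this gives (\ref{mgf}).

Now tilt the law of $Z$ by $e^{\theta Z}$. By (\ref{mgf}) and the bound $\Lambda''\leq CL$, the variables $\exp(\pm L^{-1/2}(Z-\Lambda'(\theta)))$ have bounded expectation under the tilted law. The event in (\ref{cramer}) therefore has tilted probability at least $1/2$. Removing the tilt bounds its probability below by $\frac14\exp(\Lambda(\theta)-\theta\Lambda'(\theta)-\theta L^{2/3})$, which implies (\ref{cramer}).
\end{proof}

\section{Proof of Proposition \ref{wave}}\label{wavesec}

\subsection{One generation}

Suppose that all genotypes in generation $t$ are nearby, and define
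$$\hat P_t(\theta)=L+P_t(\theta+1)-P_t(1)+\Lambda(\theta).$$
By (\ref{mgf}), for $0\leq\theta\leq T+3$,
\begin{equation}\label{annealed}
\big|\log\E[e^{P_{t+1}(\theta)}\mid{\cal F}_t]-\hat P_t(\theta)\big|\leq2\exp(-L^{0.8}).
\end{equation}
As in the random energy model \cite{derrida}, the sum $e^{P_{t+1}(\theta)}$ is close to its mean as long as an entropy is positive. That entropy is the decreasing function
\begin{equation}\label{entropy}
S_t(\theta)=\hat P_t(\theta)-\theta\hat P_t'(\theta)=L-\int_1^{\theta+1}(u-1)P_t''(u)\,du-h(\theta).
\end{equation}
Put $\eta=L^{-1/3}$.

\begin{Lemma}\label{lln}
Suppose that $1/L\leq r\leq T$ and $S_t((1+\eta)r)\geq L^{2/3}$. Given ${\cal F}_t$, with probability at least $1-\exp(-L^{0.3})$ all births in generation $t+1$ are ordinary and, for all $\theta\in[0,r]$,
\begin{equation}\label{recursion}
|P_{t+1}(\theta)-\hat P_t(\theta)|\leq1,\qquad P_{t+1}''(\theta)\geq P_t''(\theta+1)+(1-1/L)\Lambda''(\theta).
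\end{equation}
The same holds if we also condition on one specified child, provided its birth is ordinary and its fitness $z$ satisfies $\theta z\leq\hat P_t(\theta)-L^{1/2}$ for all $\theta\in[0,r]$.
\end{Lemma}

\begin{proof}
Let $b=1+\eta$. For $0<\theta\leq r$,
$$\hat P_t(b\theta)-b\hat P_t(\theta)=-b\theta\int_\theta^{b\theta}\frac{S_t(u)}{u^2}\,du\leq-\eta S_t(br)\leq-L^{1/3}.$$
Given ${\cal F}_t$, the sum $e^{P_{t+1}(\theta)}$ has $N$ independent and identically distributed terms. The von Bahr--Esseen inequality \cite{vbe} states that $\E|\sum Y_i|^b\leq2\sum\E|Y_i|^b$ for independent centered variables $Y_i$ and $1\leq b\leq2$. Let $R=P_{t+1}-\hat P_t$. Applying the inequality to the centered terms, and using (\ref{annealed}) at $\theta$ and $b\theta$, we get
$$\Prob\big(|R(\theta)|>\exp(-L^{0.2})\mid{\cal F}_t\big)\leq C\exp(2L^{0.2}-L^{1/3}).$$
Let $m=\lceil\exp(L^{0.1})\rceil$. With probability at least $1-\exp(-L^{0.3})$, all births are ordinary and $|R(ir/m)|\leq\exp(-L^{0.2})$ for $0\leq i\leq m$.

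On this event $|R'''|\leq CL^3$ on $[0,r]$. Indeed, $P_{t+1}'''$ is the third central moment of a distribution supported on an interval of length $CL$. Likewise $P_t'''(\theta+1)$ is the third central moment of a distribution on $N$ individuals that gives weight at most $e^{-z}$ to an individual of fitness $X_t-z$. Finally, $|\Lambda'''|\leq CL$. Comparing $R''$ with second differences on the grid gives
$$|R''|\leq4(m/r)^2\exp(-L^{0.2})+CL^3r/m\leq\exp(-L^{0.09})\leq\Lambda''/L$$
on $[0,r]$. Interpolating between grid points gives $|R|\leq1$, and (\ref{recursion}) follows.

For the last statement, apply the same estimate to the other $N-1$ children. The specified child contributes at most $\exp(-L^{1/2})$ to $e^{R(\theta)}$.
\end{proof}

\subsection{A monotone iteration}

For $0\leq r\leq T$ and $\theta\geq0$, define
$$k_r(\theta)=\sum_{j=0}^\infty\Lambda''(\theta+j)\1_{\{\theta+j<r\}},\qquad g_r(\theta)=\int_\theta^\infty(u-\theta)k_r(u)\,du,$$
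and let $D(r)=L-H(r)$. By (\ref{psi}),
\begin{equation}\label{gvalues}
g_r(0)=H(r),\qquad g_r(1)=H(r)-h(r),
\end{equation}
and
\begin{equation}\label{Dh}
h(T)-h(r)\leq D(r)\leq(T+1)(h(T)-h(r)).
\end{equation}
We say that generation $t$ has \emph{level} $r$ if all of its genotypes are nearby and
$$P_t''\geq(1-1/L)k_r\quad\mbox{on }[0,\infty).$$
By convexity, every generation of nearby genotypes has level $0$. Level $r$ implies all smaller levels. The next lemma shows that a level close to $T$ determines the fitness distribution, although it is only a lower bound.

\begin{Lemma}\label{pinned}
If generation $t$ has level $r$, then
\begin{align}
|P_t(\theta)-\theta X_t-g_T(\theta)|&\leq D(r)+1,&&\theta\geq0,\label{shape}\\
|q_t-h(T)|&\leq D(r)+1,\label{lead}\\
|\hat P_t(\theta)-\theta(X_t+v)-g_T(\theta)|&\leq2D(r)+2,&&0\leq\theta\leq T,\label{nextshape}
\end{align}
and
\begin{equation}\label{Slower}
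S_t(\theta)\geq\frac{D(r)}{T+1}-1+h(r)-h(\theta),\qquad0\leq\theta\leq T.
\end{equation}
\end{Lemma}

\begin{proof}
The function $f(\theta)=P_t(\theta)-\theta X_t$ is nonnegative, convex, and nonincreasing, with $f(0)=L$. Therefore
$$f(\theta)=f(\infty)+\int_\theta^\infty(u-\theta)P_t''(u)\,du.$$
Write $P_t''=(1-1/L)k_r+e$, where $e\geq0$. Taking $\theta=0$ gives
\begin{equation}\label{excess}
f(\infty)+\int_0^\infty ue(u)\,du\leq D(r)+1.
\end{equation}
Hence $-1\leq f-g_r\leq D(r)+1$. Since $0\leq g_T-g_r\leq D(r)$, we obtain (\ref{shape}). Then (\ref{lead}) follows from $q_t=L-f(1)$ and (\ref{gvalues}). Next, for $0\leq\theta\leq T$,
$$L+g_T(\theta+1)-g_T(1)+\Lambda(\theta)=g_T(\theta)+\theta v.$$
Indeed, both sides are continuously differentiable with second derivative $k_T$ almost everywhere, and they agree at $0$ and $T$. This identity and (\ref{shape}) give (\ref{nextshape}).

Finally, $u-1\leq uT/(T+1)$ for $u\leq T+1$. By (\ref{excess}), the integral in (\ref{entropy}) is therefore at most $g_r(1)+(D(r)+1)T/(T+1)$ when $\theta\leq T$. Substituting (\ref{gvalues}) gives (\ref{Slower}).
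\end{proof}

When $D(r)\geq L^{3/4}$, define $r^+$ by
$$h(r^+)=h(r)+\frac{D(r)}{2(T+1)}.$$
By (\ref{Dh}), we have $r<r^+<T$. Since $H'\geq h'$,
\begin{equation}\label{contract}
D(r^+)\leq\Big(1-\frac1{2(T+1)}\Big)D(r).
\end{equation}
Also $r^+\geq1/L$, because $h(\theta)\leq CL\theta^2$ on $[0,T]$.

\begin{Lemma}\label{step}
Suppose that generation $t$ has level $r$, where $D(r)\geq L^{3/4}$. Then $S_t((1+\eta)r^+)\geq L^{2/3}$, so Lemma \ref{lln} applies on $[0,r^+]$. As long as the genotypes remain nearby, the following also hold.
\begin{enumerate}
\item If (\ref{recursion}) holds on $[0,r]$, then generation $t+1$ has level $r$.
\item If (\ref{recursion}) holds on $[0,r^+]$ for $\lceil T\rceil$ successive generations, then level $r^+$ is reached.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{Glem},
$$h((1+\eta)r^+)-h(r^+)\leq C\omega^2L^{2/3}\leq\frac{D(r)}{4(T+1)}.$$
Thus $(1+\eta)r^+\leq T$ by (\ref{Dh}), and (\ref{Slower}) gives
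$$S_t((1+\eta)r^+)\geq\frac{D(r)}{4(T+1)}-1\geq L^{2/3}.$$
Part 1 holds because $k_r(\theta)=\Lambda''(\theta)+k_r(\theta+1)$ for $\theta<r$. For part 2, fix $\theta<r^+$ and apply the second inequality in (\ref{recursion}) at $\theta,\theta+1,\dots$, going back one generation each time, until the argument is at least $r^+$. This takes at most $\lceil T\rceil$ steps, and the remaining second derivative is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wave}]
Define $r_1$ by $D(r_1)=L^{3/4}$. Since $H'\geq cV$ near $T$, we have $T-r_1=o(1)$, so $r_1\geq c$. Generation $0$ has level $0$. Apply Lemmas \ref{lln} and \ref{step} repeatedly, replacing $r$ by $r^+$ after every $\lceil T\rceil$ generations until $r\geq r_1$. By (\ref{contract}), this takes at most $C\omega^2\log L\leq J$ generations. From then on, apply the lemmas with $r=r_1$. With probability at least $1-\exp(-L^{1/4})$, we obtain
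\begin{equation}\label{levelr1}
\begin{gathered}
\mbox{generations $t$ and $t+1$ have level $r_1$, and (\ref{recursion}) holds on $[0,r_1]$,}\\
\mbox{for all }J\leq t\leq L.
\end{gathered}
\end{equation}
The bound on $q_t$ is now (\ref{lead}). Combining (\ref{recursion}) at $\theta=r_1$ with (\ref{shape}) for generation $t+1$ and (\ref{nextshape}) for generation $t$ gives $r_1|X_{t+1}-X_t-v|\leq3L^{3/4}+4$.
\end{proof}

\section{Proof of Proposition \ref{collapse}}\label{collsec}

We force one child to be slightly fitter than the wave predicts, and show that its descendants take over. That such individuals drive coalescence is the picture of Brunet, Derrida, Mueller, and Munier \cite{bdmm}.

\subsection{An unusually fit child}

By (\ref{levelr1}), generation $J$ has level $r_1$ with probability at least $1/2$. We condition on ${\cal F}_J$ and assume that this is so. Put $\delta=L^{0.8}$. Let $E_i$ be the event that the $i$th individual of generation $J+1$ is a child of a designated fittest individual, that its birth is ordinary, and that its fitness is within $L^{2/3}$ of $X_J+v+\delta$.

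Choose $\theta$ with $\Lambda'(\theta)=v+\delta$. Since $\delta=o(V)$, we have $\theta=T+o(1)$ and $h(\theta)\leq h(T)+(T+1)\delta\leq L+o(L)$. The lower bound in (\ref{cramer}) is thus much larger than the probability $N^{-A-3}$ of too many mutations. Using (\ref{lead}),
\begin{equation}\label{lucky}
\Prob(E_i\mid{\cal F}_J)\geq\frac{e^{q_J}}{2N}\exp(-h(\theta)-L^{0.68})\geq\frac1N\exp(-L^{0.82}).
\end{equation}
We will show that, given $E_i$, generation $2J+2$ descends from individual $i$ with probability $1-o(1)$. The events that it descends from individual $i$ are disjoint for different $i$, so summing (\ref{lucky}) then proves the proposition. From now on we condition on $E_1$. This does not change the law of the other children.

We first check that the wave is not disturbed much. Define $r_0<r_1$ by $D(r_0)=L^{0.93}$. Then $T-r_0=o(1)$, and $D(r_0)\leq C\omega^2V(T-r_0)$. Hence
$$g_T(r_0)\geq cV(T-r_0)^2\geq\frac{cL^{1.86}}{\omega^4V}\geq cL^{0.82}.$$
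Since $g_T$ is nonincreasing, (\ref{nextshape}) shows that the fitness $z$ of individual $1$ satisfies
$$\theta z\leq\hat P_J(\theta)-cL^{0.82}+CL^{3/4}+2\omega\delta\leq\hat P_J(\theta)-L^{1/2},\qquad0\leq\theta\leq r_0.$$
Also $S_J((1+\eta)r_0)\geq L^{2/3}$ by Lemma \ref{step}. The last statement of Lemma \ref{lln} therefore applies, and generation $J+1$ has level $r_0$ with probability $1-o(1)$. By Lemmas \ref{lln} and \ref{step}, with probability $1-o(1)$ all generations from $J+1$ to $2J+1$ have level $r_0$.

For a generation $t$ of level $r_0$, define the ${\cal F}_t$-measurable number $\theta_t$ by
$$h(\theta_t)=q_t-L^{0.7}.$$
By (\ref{lead}), and because $h'\geq cL^{0.96}$ near $T$, we have $\theta_t=T+o(1)$ uniformly. With $b=T+1/2$, it follows that
\begin{equation}\label{between}
c\leq\theta_t\leq b\leq\theta_t+1.
\end{equation}

\subsection{Extinction of the other families}

For $t\geq J+1$, let ${\cal O}_t$ be the set of individuals of generation $t$ that do not belong to the family of individual $1$. Let
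$$Z_t=\frac1b\log\sum_{y\in{\cal O}_t}e^{bF(y)},$$
with $Z_t=-\infty$ if ${\cal O}_t$ is empty. We will use that $\theta^{-1}\log\sum e^{\theta F(y)}$ is nonincreasing in $\theta$. By (\ref{annealed}), Markov's inequality, and (\ref{nextshape}), with probability $1-o(1)$,
$$Z_{J+1}\leq\frac{\hat P_J(T)+L^{0.7}}{T}\leq X_J+v+CL^{3/4}.$$
Thus $X_{J+1}-Z_{J+1}\geq\delta/2$.

Now suppose that generation $t\geq J+1$ has level $r_0$ and that ${\cal O}_t$ is nonempty. By (\ref{cramer}), the number of children of a fittest individual that gain at least $\Lambda'(\theta_t)-L^{2/3}$ is binomial with mean at least $\exp(L^{0.7}-L^{0.68})$. Hence, except with probability at most $\exp(-L^{0.7})$,
\begin{equation}\label{Xup}
X_{t+1}\geq X_t+\Lambda'(\theta_t)-L^{2/3}.
\end{equation}
On the other hand, by (\ref{mgf}) and (\ref{between}),
\begin{align*}
\E\bigg[\sum_{y\in{\cal O}_{t+1}}e^{\theta_tF(y)}\,\bigg|\,{\cal F}_t\bigg]&\leq2e^{q_t-X_t+\Lambda(\theta_t)}\sum_{y\in{\cal O}_t}e^{(\theta_t+1)F(y)}\\
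&\leq2\exp\big(q_t-X_t+\Lambda(\theta_t)+(\theta_t+1)Z_t\big).
\end{align*}
We have $q_t+\Lambda(\theta_t)=\theta_t\Lambda'(\theta_t)+L^{0.7}$. So Markov's inequality and (\ref{between}) give, except with probability at most $2\exp(-L^{0.7})$,
\begin{equation}\label{Zdown}
Z_{t+1}\leq Z_t+\Lambda'(\theta_t)-\frac{X_t-Z_t}{\theta_t}+CL^{0.7}.
\end{equation}
The random speed $\Lambda'(\theta_t)$ cancels when we subtract (\ref{Zdown}) from (\ref{Xup}). If $X_t-Z_t\geq\delta/2$, then
$$X_{t+1}-Z_{t+1}\geq\Big(1+\frac1b\Big)(X_t-Z_t)-CL^{0.7}\geq\Big(1+\frac1{2b}\Big)(X_t-Z_t).$$
Because $J/b\geq cL^{0.02}$, iterating gives $X_{2J+1}-Z_{2J+1}\geq3L$ with probability $1-o(1)$. Every member of ${\cal O}_{2J+1}$ has fitness at most $Z_{2J+1}$, so the probability that any of them has a child is then at most $N^2e^{-3L}$. This completes the proof. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{subs}}

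\subsection{Counting ancestral lines}

Let $\Pi_x$ be the law of the mutation process started from $x$. For paths stopped at $\sigma\wedge t$, the logarithm of the density of $Q_x$ with respect to $\Pi_x$ is
$$\ell(\gamma^*)=\sum_{\substack{\textup{jumps }y\to y'\\ \textup{of }\gamma^*}}T(y)(F(y')-F(y))-\int_0^{\sigma\wedge t}\Lambda_{\gamma(u)}\big(T(\gamma(u))\big)\,du.$$
An individual of genotype $y$ in generation $j$ has on average $\exp(F(y)-X_j+q_j)$ children, and their mutations are independent of the choice of parents. For any nonnegative functional $\Psi$ of paths on $[0,k]$, induction on $k$ therefore gives the many-to-one identity (compare \cite{lpp})
\begin{equation}\label{manytoone}
\E\bigg[\sum_{\gamma}\Psi(\gamma)\exp\bigg(\sum_{j<k}\big(X_j-q_j-F(\gamma(j))\big)\bigg)\bigg]=\sum_{\textup{founders }x}\Pi_x[\Psi].
\end{equation}
Here the sum on the left is over the ancestral lines of generation $k$.

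Call an individual of generation $k$ \emph{terminal} if its ancestral line satisfies $k=t\wedge\lceil\sigma\rceil$. Every individual of generation $t$ has exactly one terminal ancestor, possibly itself, and that ancestor determines $\gamma^*$. For a terminal individual of generation $k$, put
$$R=\ell(\gamma^*)+\sum_{j<k}\big(X_j-q_j-F(\gamma(j))\big).$$
Summing (\ref{manytoone}) over $0\leq k\leq t$, we get
\begin{equation}\label{firstmoment}
\E\bigg[\sum_{\textup{terminal}}e^R\,\1_{\{\gamma^*\in{\cal B}\}}\bigg]=\sum_{\textup{founders }x}Q_x({\cal B})\leq N\exp(-tL^{0.8}).
\end{equation}

\begin{Lemma}\label{Rlem}
With probability tending to one, $R\geq-tL^{0.78}$ for all terminal individuals.
\end{Lemma}

\begin{proof}
For $j<\zeta\wedge t$, choose a genotype $x_j\in\G$ in generation $j$, and write $T_j=T(x_j)$ and $\Lambda_j=\Lambda_{x_j}$. Let
$$e_j=T_j(X_{j+1}-X_j)-q_j-\Lambda_j(T_j).$$
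Let ${\cal E}$ be the event of Proposition \ref{reg}. On ${\cal E}$, Lemma \ref{Glem} gives $|e_j|\leq C\omega^2L$.

For $j\geq J$, apply Proposition \ref{wave} starting from generation $j-J$, when that generation is regular. On ${\cal E}$, the genotype $x_j$ is nearby with respect to $x_{j-J}$. Since $T\Lambda'(T)-h(T)-\Lambda(T)=0$, the conclusion of the proposition and Lemma \ref{Glem} imply $|e_j|\leq C\omega L^{3/4}\leq L^{0.77}$. Therefore
$$\Prob\big({\cal E}\cap\{j<\zeta,\ |e_j|>L^{0.77}\}\big)\leq\exp(-L^{1/4}).$$
By Markov's inequality, with probability tending to one there are at most $J+t/L$ exceptional indices. As $t\geq L$, we may assume that ${\cal E}$ holds and
\begin{equation}\label{esum}
\sum_{j<\zeta\wedge t}|e_j|\leq tL^{0.77}+C(J+t/L)\omega^2L\leq2tL^{0.77}.
\end{equation}

Consider a terminal individual of generation $k\geq1$; if $k=0$ then $R=0$. Its ancestors in generations $j<k$ are in $\G$, so $k\leq\zeta$. Because all births are ordinary, $d_j=X_j-F(\gamma(j))$ lies in $[0,C_0L]$ for $j<k$. The genotypes visited by $\gamma$ during $[j,j+1]$ are nearby with respect to $x_j$, and there are at most $C_0L$ jumps. By part 2 of Lemma \ref{Glem}, for $j\leq k-2$ the contribution of this interval to $R$ is, up to an error of at most $1$,
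$$T_j\big(F(\gamma(j+1))-F(\gamma(j))\big)-\Lambda_j(T_j)+d_j-q_j=e_j+d_j-T_j(d_{j+1}-d_j).$$
The last interval contributes at least $-C\omega^2L$. Part 2 of Lemma \ref{Glem} also gives $|T_{j+1}-T_j|\leq\exp(-L^{0.8})$, so summation by parts yields
$$\bigg|\sum_{j\leq k-2}T_j(d_{j+1}-d_j)\bigg|\leq C\omega L+t.$$
Using $d_j\geq0$ and (\ref{esum}), we conclude that $R\geq-2tL^{0.77}-2t-C\omega^2L\geq-tL^{0.78}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Rlem}, equation (\ref{firstmoment}), and Markov's inequality, the probability in question is at most $o(1)+N\exp(tL^{0.78}-tL^{0.8})$. This tends to zero because $t\geq L$.
\end{proof}

\subsection{Counting substitutions}

We use Bernstein's inequality in the following form \cite{vdg}. If $M$ is a martingale with $M_0=0$, with jumps bounded by $a$, and with predictable quadratic variation at most $b$ at time $t$, then
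\begin{equation}\label{bernstein}
\Prob(|M_t|\geq z)\leq2\exp\Big(-\frac{z^2}{2(b+az)}\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{subs}]
Under $Q_x$, the difference in the statement is a martingale in $t$ with jumps bounded by $1$. The total jump rate at $y\in\G$ is $U+\Lambda_y(T(y))\leq CL^{1.02}$. By (\ref{bernstein}), the difference exceeds $tL^{0.92}$ in absolute value with probability at most $2\exp(-ctL^{0.82})$. Now apply Theorem \ref{main}.
\end{proof}

\section{Proof of Theorems \ref{cube} and \ref{boltz}}\label{cubesec}

We now assume A1 and A5. Constants may also depend on $s$, $K$, $T_+$, and the fixed parameters in each statement. Lipschitz constants refer to the Hamming distance.

\subsection{Concentration for the Glauber dynamics}

\begin{Lemma}\label{lip}
The function $\bar T$ is $(C/n)$-Lipschitz. Consequently, there are positive constants $c_-$, $c_+$, and $\kappa$ such that, for all $x$ and $j$,
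\begin{equation}\label{influence}
c_-\leq c_j(x)\leq c_+,\qquad\sum_{i\neq j}|c_i(x^j)-c_i(x)|\leq\kappa.
\end{equation}
\end{Lemma}

\begin{proof}
Let $y=x^j$. By A5, $W(\rho_x,\rho_y)\leq(K+2)s/n$, so $|H_x-H_y|\leq CL/n$ on $[0,T_+]$. By symmetry we may assume that $T(x)\leq\bar T(y)$. As in Lemma \ref{Glem}, we have $T(x)\geq c$ and $\Lambda_x''\geq cL$ on $[0,T_+]$, so $H_x'\geq cL$ on $[T(x),T_+]$. Since $H_x(\bar T(y))\leq L+CL/n$, the first claim follows. The second follows from the first and A5.
\end{proof}

Let $\xi'$ be another chain on $\{0,1\}^n$, with flip rates $c_i'\geq c_-$. We use the standard coupling of spin systems \cite{liggett}. At sites where $\xi$ and $\xi'$ agree, they flip together at the smaller of the two rates and separately at the excess rate. At sites where they disagree, they flip independently. By (\ref{influence}),
\begin{equation}\label{coupling}
\frac{d}{d\tau}\E[d(\xi_\tau,\xi'_\tau)]\leq(\kappa-2c_-)\E[d(\xi_\tau,\xi'_\tau)]+\E\sum_i|c_i(\xi'_\tau)-c_i'(\xi'_\tau)|.
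\end{equation}
Taking $c_i'=c_i$ shows that if $f$ is $1$-Lipschitz, then $x\mapsto\E_x[f(\xi_\tau)]$ is $e^{(\kappa-2c_-)\tau}$-Lipschitz. The martingale $u\mapsto\E_{\xi_u}[f(\xi_{\tau-u})]$ therefore has bounded jumps, and these occur at rate at most $c_+n$. By (\ref{bernstein}), for fixed $\tau$ and $\epsilon>0$,
\begin{equation}\label{conc}
\Prob_x\big(|f(\xi_{\tau'})-\E_x[f(\xi_{\tau'})]|>\epsilon n\big)\leq2e^{-cn}\qquad\mbox{for all $x$ and all $\tau'\leq\tau$}.
\end{equation}

\begin{Prop}\label{cubeprop}
Assume also A4. Fix positive $\tau$, $\delta$, and $\epsilon$, and let $t=\lfloor\tau n/U\rfloor$. Suppose that $\E_x[\bar T(\xi_{\tau'})]\leq T_+-\delta$ for all founders $x$ and all $\tau'\leq\tau$. Let $f=f_N$ be $1$-Lipschitz. With probability tending to one, generation $t$ has diameter $o(n)$ and all of its ancestral lines satisfy
\begin{equation}\label{fclose}
|f(\gamma(t))-\E_{\gamma(0)}[f(\xi_\tau)]|\leq\epsilon n.
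\end{equation}
\end{Prop}

\begin{proof}
The founders satisfy $T(x)<T_+$, so $U\geq cL$ by (\ref{Tdef}). Thus $w\leq t\leq N^A$ and $tL^{0.8}=o(n)$. We have $\{T<T_+\}\subset\G$, and until it leaves $\{T<T_+\}$, the substitution chain is the chain $\xi$ with time multiplied by $U/n$.

Let ${\cal B}$ be the set of paths that leave $\{T<T_+\}$ by time $t$ or violate (\ref{fclose}). Take a grid in $[0,\tau]$ with a small fixed mesh. By (\ref{conc}) and Lemma \ref{lip}, except with probability $e^{-cn}$, we have $\bar T(\xi)\leq T_+-2\delta/3$ at all grid times. Except with probability $e^{-cn}$, the number of flips between consecutive grid times is at most $2c_+n$ times the mesh. If the mesh is small enough, these flips change $\bar T$ by at most $\delta/3$. Now apply (\ref{conc}) to $f$ at time $Ut/n=\tau-O(U/n)$, noting that this change of time alters $\E_x[f(\xi)]$ by $O(U)=o(n)$. We obtain $Q_x({\cal B})\leq e^{-cn}$ for every founder $x$.

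By Theorem \ref{main}, with probability tending to one no stopped ancestral line is in ${\cal B}$. Then no line is stopped, so (\ref{fclose}) holds and $\zeta>t$. Proposition \ref{reg} bounds the diameter by $2wC_0L=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Let $Y$ be the genotype of the first individual of generation $t=\lfloor\tau n/U\rfloor$. A $1$-Lipschitz function has oscillation at most $n$. So Proposition \ref{cubeprop} gives $\E[f(Y)]-\E[f(\xi_\tau)]=o(n)$ for every sequence of such functions. By Kantorovich--Rubinstein duality, there is a coupling with $\E[d(Y,\xi_\tau)]=o(n)$. The bound on the diameter completes the proof.
\end{proof}

\subsection{The Boltzmann law}

\begin{proof}[Proof of part 1 of Theorem \ref{boltz}]
Take $T_+=1+\sup_N\theta_N$. Let $\xi'$ have rates $c_i'(x)=e^{\theta_N\Delta_i(x)}$, and let $\xi_0=\xi'_0$ have law $\pi_{\theta_N}$. Then $\xi'$ is stationary by detailed balance. The last term in (\ref{coupling}) is at most $Cn\,\E|\bar T(\xi_0')-\theta_N|=o(n)$. By Gronwall's inequality,
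\begin{equation}\label{gronwall}
\sup_{\tau'\leq\tau}\E[d(\xi_{\tau'},\xi'_{\tau'})]=o(n).
\end{equation}
Lemma \ref{lip} then gives $\E|\bar T(\xi_{\tau'})-\theta_N|\to0$ for each $\tau'\leq\tau$. The functions $\tau'\mapsto\E_x[\bar T(\xi_{\tau'})]$ are Lipschitz, uniformly in $x$ and $N$. Using a finite grid of times, we see that the set of $x$ for which this function stays below $T_+-1/2$ on $[0,\tau]$ has $\pi_{\theta_N}$-measure tending to one. Theorem \ref{cube} holds along every sequence of such $x$, and hence uniformly over them. Combining it with (\ref{gronwall}) gives the result.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{boltz}]
We first show that the dynamics are contracting. In this paragraph, constants depend only on $a$ and $K$. For $0\leq\theta\leq1/s$, the hypotheses give
$$e^{-1}aUs^2\leq\Lambda_x''(\theta)\leq eUs^2,\qquad|\Lambda_{x^j}''(\theta)-\Lambda_x''(\theta)|\leq CUs^2/n.$$
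Let $\beta\in(0,1)$, and put $u_0=6e/(a\beta^3)$. By (\ref{psi}), $H_x(\beta/s)\geq aU\beta^3/(6es)\geq L$. Thus $sT(x)\leq\beta$ for all $x$, and we may take $T_+=2/s$, so that $\bar T=T$. For $0<r\leq1/s$, the bounds above and the monotonicity of $\psi$ give
$$|\log H_{x^j}(r)-\log H_x(r)|\leq C/n,\qquad rH_x'(r)\geq cH_x(r).$$
Hence $\log T$ is $(C/n)$-Lipschitz, and $sT$ is $(C\beta/n)$-Lipschitz. It follows that (\ref{influence}) holds with $c_\pm=e^{\pm\beta}$ and $\kappa=C\beta$. The same is true for the rates $e^{\theta\Delta_i}$ with any constant $\theta\in[0,\beta/s]$. We fix $\beta$ so small that $\kappa-2c_-\leq-1$.

The map $\theta\mapsto\sum_x\pi_\theta(x)T(x)$ is continuous from $[0,\beta/s]$ to itself, so (\ref{selfcons}) has a solution. Every solution lies in this interval. Let $\xi'$ be the chain with rates $e^{\theta_N\Delta_i}$. For $1$-Lipschitz $f$, the martingale used for (\ref{conc}) shows that the variance of $f(\xi'_\tau)$, from any starting point, is at most $c_+n\int_0^\tau e^{-2u}\,du$. Letting $\tau\to\infty$ gives $\mathrm{Var}_{\pi_{\theta_N}}(f)\leq Cn$. Because $T$ is $(C/n)$-Lipschitz with mean $\theta_N$, we get
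$$\sum_x\pi_{\theta_N}(x)|T(x)-\theta_N|\leq Cn^{-1/2}.$$
Now start $\xi'$ from $\pi_{\theta_N}$ and $\xi$ from any $x$. The last term in (\ref{coupling}) is at most $C\sqrt n$. Therefore, for all $1$-Lipschitz $f$,
\begin{equation}\label{mixing}
\Big|\E_x[f(\xi_\tau)]-\sum_y\pi_{\theta_N}(y)f(y)\Big|\leq ne^{-\tau}+C\sqrt n.
\end{equation}

Fix $\tau$, and let $t'=t-\lfloor\tau n/U\rfloor$. Then $t'\geq w$ for large $N$. Every genotype is in $\G$, so by Proposition \ref{reg}, generation $t'$ satisfies A4 with probability tending to one. Apply Proposition \ref{cubeprop} with generation $t'$ as the founders. Since it holds for every sequence of founding populations satisfying A4, it holds uniformly over them. Together with (\ref{mixing}), it shows that generation $t$ has diameter $o(n)$ with probability tending to one, and that its first individual $Y$ satisfies
$$\limsup_{N\to\infty}\frac1n\Big|\E[f(Y)]-\sum_y\pi_{\theta_N}(y)f(y)\Big|\leq e^{-\tau}$$
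for every sequence of $1$-Lipschitz functions. As $\tau$ is arbitrary, Kantorovich--Rubinstein duality completes the proof.
\end{proof}

\end{document}
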